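\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title[Two dimensions suffice]{Divergent products of projections:\\ two dimensions suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perturbation of rank two can destroy the convergence of products of projections.

Kopeck\'a characterized the families $L_1,\dots,L_K$ of closed subspaces of a Hilbert space which contain subspaces $\tilde L_k\subset L_k$ with a norm divergent product of projections. We show that under her condition $\tilde L_k$ can be chosen of codimension at most two in $L_k$, for every $L_k$ whose intersections with the other spaces are finite dimensional. If $K=4$, codimension one is enough. These bounds are optimal for every $K\geq3$.

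Moreover, any two closed subspaces whose sum is not closed have a divergent product with a suitable third subspace of codimension three.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L_1,\dots,L_K$ be closed subspaces of a real Hilbert space $H$, and write $P(X)$ for the orthogonal projection onto $X$. An \emph{orbit} of this family is a sequence of the form
\[
z_n=P(L_{k_n})z_{n-1},\qquad z_0\in H,\quad k_n\in[K]=\{1,\dots,K\}.
\]
The orbit is \emph{full} if every index occurs infinitely often. We call the family \emph{divergent} if some full orbit fails to converge in norm.

Every full orbit converges weakly to a point of $\bigcap L_k$ \cite{AA}. Norm convergence holds for periodic and quasi-periodic indices \cite{Ha,S}; for recent work on the order of the indices see \cite{EM}. It also holds if $\sum_{k\in A}L_k^\perp$ is closed for all $A\subset[K]$ \cite{B}. This covers the case where each space has finite dimension or finite codimension, see \cite{GT}. Paszkiewicz found the first divergent family \cite{P1}, and three spaces are enough \cite{P2,KM,KP}.

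Kopeck\'a \cite{K} determined which families contain a divergent one. Let us call $A\subset[K]$ \emph{tangent} if there is a weakly null sequence of unit vectors $w_n$ with $\dist(w_n,L_k)\to0$ for all $k\in A$. By \cite[Lemma~1.2]{K}, this happens exactly when $\bigcap_{k\in A}L_k$ is infinite dimensional or $\sum_{k\in A}L_k^\perp$ is not closed. For $K\geq3$ the main results of \cite{K} give the equivalence of the following two conditions.
\begin{enumerate}
\item[(a)] There are closed subspaces $\tilde L_k\subset L_k$ which form a divergent family.
\item[(b)] \emph{The Johnson condition.} If $K=3$, the set $[3]$ is tangent. If $K\geq4$, there is a family $V$ of tangent four-element sets which covers $[K]$ and is connected in the Johnson graph, where two sets are adjacent if they share three elements.
\end{enumerate}
One cannot in general take $\tilde L_k=L_k$ \cite[Example~5.3]{K}. The spaces $\tilde L_k$ of \cite{K} are assembled from a thin subsequence of the vectors $w_n$, and their codimension is not controlled. So the equivalence leaves open how far a family satisfying (b) can be from a divergent one. We are not aware of later work on this question, and we give a sharp answer.

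Call $L_k$ \emph{free} if $L_k\cap L_j$ is finite dimensional for every $j\neq k$, and put
\[
d_4=1,\qquad d_K=2\quad\text{for }K=3\text{ and }K\geq5.
\]
In Theorem~\ref{main} we prove that, for an arbitrary family, (a) and (b) are equivalent to
\begin{enumerate}
\item[(c)] There are closed subspaces $\tilde L_k\subset L_k$ which form a divergent family, and $\tilde L_k$ has codimension at most $d_K$ in $L_k$ whenever $L_k$ is free.
\end{enumerate}
By Example~\ref{sharp}, $d_K$ cannot be lowered for any $K\geq3$. By Example~\ref{planes}, infinite codimension may be unavoidable for spaces which are not free, even if $\bigcap L_k=\{0\}$.

Here are some further results for $K\geq 3$.
\begin{enumerate}
\item[(1)] For free spaces, the Johnson condition fails exactly when norm convergence of all full orbits survives every finite rank perturbation (Corollary~\ref{stable}).
\item[(2)] Suppose the spaces are free and $\sum L_k^\perp$ is not closed, which is the case of arbitrarily slow cyclic convergence \cite{BDH,BGM}. Then it is enough to remove three dimensions from a single space. If $K\geq4$, it is also enough to remove one dimension from each of four spaces (Theorem~\ref{alltangent}).
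\item[(3)] Any two closed subspaces with non-closed sum belong to a divergent triple whose third member has codimension at most three in $H$ (Corollary~\ref{pair}).
\end{enumerate}
In (2), three dimensions cannot be replaced by one. We do not know whether two would do.

Our construction is self-contained, but its plan goes back to Paszkiewicz \cite{P1,P2}, see also \cite{KM,KP}. Powers of a product of projections imitate a decreasing chain of subspaces. Powers of products of these powers imitate projections onto nearby lines, and these turn a vector with almost no loss of norm. Two consecutive rotations are placed in the chain in reverse order, as in \cite{P2}. Walking through the Johnson graph is the idea of \cite{K}. What is new is that all the rotations are encoded in finitely many vectors, and that there is a matching convergence theorem for hyperplanes.

In Section~\ref{filters} we find the chain inside the given spaces. Section~\ref{rotations} describes the vectors to be removed, and Section~\ref{upper} distributes them among the spaces. Section~\ref{lower} contains the convergence theorem, and Section~\ref{examples} the examples. Three elementary lemmas are deferred to Section~\ref{appendix}.

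{\bf Notation.} We write $|x|$ for the norm, $\bigvee M$ for the closed linear span of $M$, and $1$ for the identity. For a positive contraction $A$ we use the seminorm
\[
|x|_A=\langle(1-A)x,x\rangle^{1/2}.
\]
It satisfies $|x-Ax|\leq|x|_A\leq|x|$, and $|x|_{P(X)}=\dist(x,X)$. Unless we say otherwise, $C$ denotes absolute constants, and $O(\eps)$ denotes a vector of norm at most $C\eps$. A sequence \emph{approaches} $L$ if its distance from $L$ tends to zero. A weakly null sequence which approaches $L$ also approaches every closed subspace of finite codimension in $L$. Results of \cite{K} are numbered as in the arXiv version.

\section{Filters}\label{filters}

In this section we reduce the construction to a problem about coordinates in $\ell_2$. We place the unit vector basis $\{e_j\}$ of $\ell_2$ close to the given spaces, in such a way that suitable products of projections almost annihilate an initial segment of the basis and almost fix the later vectors.

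A \emph{pattern} consists of
\begin{itemize}
\item a \emph{label} $A(e_j)\subset[K]$ for each basis vector;
\item finite dimensional subspaces $G_k\subset\bigvee\{e_j:\,k\in A(e_j)\}$, $k\in[K]$;
\item a family $\FF$ of subsets of $[K]$, each with two or three elements.
\end{itemize}
The spaces $L_1,\dots,L_K$ \emph{admit} the pattern if for every label $A$ there is a weakly null sequence of unit vectors which approaches $L_k$ for all $k\in A$ and is orthogonal to $\bigcap_{k\in S}L_k$ for all $S\in\FF$. If these intersections are finite dimensional, this just means that all labels are tangent.

For $S\in\FF$ and $s\in\NN$ let $G_S=\sum_{k\in S}G_k$ and
\begin{align*}
X(S,s)&=G_S^\perp\cap\bigvee\{e_j:\,j\geq s,\ S\subset A(e_j)\},\\
Y(S,s)&=G_S+\spn\{e_j:\,j<s\}.
\end{align*}

\begin{proposition}\label{filter}
Suppose $L_1,\dots,L_K$ admit a pattern, and let $0<\eta_s\leq1$ for $s\in\NN$. Then $\ell_2$ can be identified isometrically with a subspace of $H$ so that the following holds for $\tilde L_k=L_k\cap G_k^\perp$.
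\begin{enumerate}
\item[(i)] $\dist(e_j,L_k)\leq2^{-j}$ if $k\in A(e_j)$.
\item[(ii)] For all $S\in\FF$ and $s\in\NN$ there is a positive contraction $\Phi=\Phi(S,s)$, which is a product of the projections $P(\tilde L_k)$, $k\in S$, such that
\begin{align*}
|x|_\Phi&\leq\eta_s|x|\quad\text{for }x\in X(S,s),\\
|\Phi y|&\leq\eta_s|y|\quad\text{for }y\in Y(S,s).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_S$ be the product of Lemma~\ref{powers} formed from the projections $P(\tilde L_k)$, $k\in S$. We will take $\Phi(S,s)=T_S^{t_s}$. We choose $t_1,e_1,t_2,e_2,\dots$ in this order, with $t_s\in\NN$ and with $e_s\in H$ orthonormal and orthogonal to all $\bigcap_{k\in S}L_k$, $S\in\FF$.

Suppose $e_1,\dots,e_{s-1}$ have been chosen. As $Y(S,s)$ is finite dimensional, there is $M\geq1$, depending only on $s$ and the pattern, such that every unit vector $y\in Y(S,s)$ can be written as
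\[
y=\sum_{j<s}\lambda_je_j+\sum_{k\in S}g_k,\qquad g_k\in G_k,\qquad\sum|\lambda_j|+\sum|g_k|\leq M.
\]
Each $e_j$, $j<s$, lies in the closure of $\sum_{k\in S}L_k^\perp$. We fix $y_{j,k}\in L_k^\perp$ with $|e_j-\sum_{k\in S}y_{j,k}|\leq\eta_s/(2M)$. However the construction continues, $y_{j,k}$ and $g_k$ will be orthogonal to $\tilde L_k$. So Lemma~\ref{powers}(ii) gives $|T_S^ty|\leq\eta_s/2+M'/\sqrt t$, where $M'$ does not depend on the later choices. Fix $t_s$ so that this is at most $\eta_s$ for all $S\in\FF$.

Next take a far term of the weakly null sequence belonging to the label $A(e_s)$, and orthonormalize it against $e_1,\dots,e_{s-1}$. This gives a vector $e_s$ with
\[
\dist(e_s,L_k)\leq c\,2^{-s}\min_{r\leq s}\frac{\eta_r}{\sqrt{t_r}},\qquad k\in A(e_s),
\]
where $0<c\leq1/2$ is a small absolute constant. In particular (i) holds.

Summing over the coordinates, we get $\dist(g,L_k)\leq|g|/2$ for $g\in G_k$, and $\dist(x,L_k)\leq c\eta_s|x|/\sqrt{t_s}$ for $x\in X(S,s)$ and $k\in S$. By Lemma~\ref{distance}, $\dist(x,\tilde L_k)\leq2c\eta_s|x|/\sqrt{t_s}$. Lemma~\ref{powers}(i) now yields $|x|_\Phi\leq\eta_s|x|$ if $c$ is small enough.
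\end{proof}

\section{Rotations encoded in finitely many vectors}\label{rotations}

In this section we define vectors $a_n,c_n\in\ell_2$. The pair $a_n,c_n$ is responsible for the $n$-th stage of the orbit, which consists of two rotations through a right angle. The vectors decrease so fast that a single sum of them can serve infinitely many stages.

Put $N_n=2^n$, $\eps_n=16^{-n}$, and $\theta_{n,i}=i\pi/(2N_n)$ for $0\leq i\leq N_n$. Split the basis of $\ell_2$ into consecutive finite blocks $\Pi_1,D_1,\Pi_2,D_2,\dots$. The block $\Pi_n$ consists, in this order, of
\[
p_{n,n+1,0},\dots,p_{n,n+1,N_n},\quad p_{n,n,0},\dots,p_{n,n,N_n}.
\]
The block $D_m$ consists of a vector $u_{m-1}$ and two more vectors, which span a plane $W_m$. Let $R_m$ be the projection which deletes all coordinates preceding $D_m$.

In $W_m$ fix unit vectors $v_{m-1,m}$ and $v_{m,m}$ making the angle $\eps_m$, and let $b_{m-1,m},b_{m,m}$ be the dual basis of $W_m$. If $\{n,n'\}=\{m-1,m\}$, then $|b_{n,m}|=1/\sin\eps_m$ and $v_{n,m}=b_{n,m}+(\cos\eps_m)b_{n',m}$. Hence
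\begin{equation}\label{dual}
|b_{n,m}|\leq2/\eps_m,\qquad|v_{n,m}-b_{n,m}-b_{n',m}|\leq\eps_m.
\end{equation}
The $n$-th stage will lead from $v_{n,n}$ through $u_n$ to $v_{n,n+1}$, which is close to $v_{n+1,n+1}$.

Let $\alpha_n,\beta_n>0$ be decreasing sequences, to be chosen in a moment. Define
\[
\tau_{n,m,i}=\frac{\beta_n}{\beta_m}\,\eps_n^{-r},
\]
where $r$ takes the values $2N_n+3,2N_n+2,\dots,2$ as $p_{n,m,i}$ runs through $\Pi_n$. With sums over $m\in\{n,n+1\}$ and $0\leq i\leq N_n$, put
\begin{align*}
a_n&=\alpha_n\Big(u_n+\sum_{m,i}\tau_{n,m,i}\sin\theta_{n,i}\;p_{n,m,i}\Big),\\
c_n&=\sum_m\beta_m\Big(b_{n,m}+\sum_i\tau_{n,m,i}\cos\theta_{n,i}\;p_{n,m,i}\Big).
\end{align*}
The product $\beta_m\tau_{n,m,i}$ does not involve $\beta_{n+1}$. Therefore $|c_n|\leq M_n\beta_n$, where
\[
M_n=2/\eps_n+2/\eps_{n+1}+2\eps_n^{-2N_n-3}
\]
is independent of the numbers $\beta_l$. We first choose all the $\beta_n$, and then all the $\alpha_n$, so that
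\[
M_{n+1}\beta_{n+1}\leq\eps_n\beta_n,\qquad|a_{n+1}|\leq\eps_n\alpha_n.
\]

For $I\subset\NN$ let $a_I=\sum_{l\in I}a_l$ and $c_I=\sum_{l\in I}c_l$. The vector $a_l$ is supported on $\Pi_l$ and on $u_l\in D_{l+1}$, while $c_l$ is supported on $\Pi_l$, $W_l$ and $W_{l+1}$. We have $\sum_{l>n}|a_l|\leq2\eps_n\alpha_n$, $\sum_{l>m}|c_l|\leq2\eps_m\beta_m$ and $\beta_{m+1}|b_{m,m+1}|\leq\eps_m\beta_m$. Consequently
\begin{equation}\label{ctail}
R_mc_I/\beta_m=\sum_{l\in I\cap\{m-1,m\}}b_{l,m}+O(\eps_m),
\end{equation}
and, if $n\in I$, $n-1\notin I$ and $m\in\{n,n+1\}$,
\begin{equation}\label{atail}
R_ma_I/\alpha_n=u_n+O(\eps_n).
\end{equation}

We call a pattern \emph{good} if each $G_k$ is spanned by vectors of the form $a_I$ and $c_I$, each $k\in[K]$ lies in the labels of infinitely many $u_n$, and the following holds. For every $n\geq2$ and $m\in\{n,n+1\}$, with $n'$ defined by $\{n,n'\}=\{m-1,m\}$, there are $S,S'\in\FF$ such that
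\begin{enumerate}
\item[(G1)] $S\cup S'$ is contained in the labels of $u_n$, of the two basis vectors spanning $W_m$, and of all $p_{n,m,i}$;
\item[(G2)] $G_{S'}$ is spanned by vectors $a_I$ and $c_I$ with $n\notin I$;
\item[(G3)] $G_S$ contains vectors $a_I$ and $c_{I'}$ with $n\in I\cap I'$ and $n-1\notin I$;
\item[(G4)] either $n'\in I'$, or $G_{S'}$ contains a vector $c_{I''}$ with $n'\in I''$ and $n\notin I''$.
\end{enumerate}

\begin{proposition}\label{good}
If $L_1,\dots,L_K$ admit a good pattern, then there is a divergent family of closed subspaces $\tilde L_k\subset L_k$ such that $\tilde L_k$ has codimension at most $\dim G_k$ in $L_k$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{filter} with $\eta_s=1/\max\{\tau_{l,m,i}:\,l\leq n\}$ for $e_s\in\Pi_n\cup D_n$. The spaces $\tilde L_k=L_k\cap G_k^\perp$ have the stated codimensions. By a \emph{product} we mean a finite product of the projections onto them.

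\emph{Step 1: projecting onto a line.} Fix $n\geq2$, $m\in\{n,n+1\}$ and $i$, and take $S,S',I,I'$ as in (G1)--(G4). Write $\theta=\theta_{n,i}$, $p=p_{n,m,i}$, $\tau=\tau_{n,m,i}$, and
\[
h=\cos\theta\,v_{n,m}+\sin\theta\,u_n,\qquad h'=-\sin\theta\,v_{n,m}+\cos\theta\,u_n.
\]
We claim that some product $\Psi$ satisfies
\begin{equation}\label{line}
|\Psi h-h|+|\Psi h'|\leq C\sqrt{\eps_n}.
\end{equation}
Let $s$ be the index of $p$ in the basis, and $s'$ the index of the first vector of $D_m$. Put $\Phi=\Phi(S,s)$ and $\Phi'=\Phi(S',s')$. Note that $\eta_s,\eta_{s'}\leq1/\tau$ and $\tau\geq\eps_n^{-2}$.

Since $\langle v_{n,m},b_{n',m}\rangle=0$, both $h$ and $p$ are orthogonal to $a_l$ and $c_l$ for all $l\neq n$. The vector $x=h-p/\tau$ is orthogonal to $a_n$ and $c_n$ as well. By (G1) and (G2), $h\in X(S',s')$ and $x\in X(S,s)$. Hence
\begin{equation}\label{low}
|h|_{\Phi'}\leq1/\tau,\qquad|h|_\Phi\leq|x|_\Phi+|h-x|\leq3/\tau.
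\end{equation}

To deal with $h'$, let
\[
g=\cos\theta\;a_I/\alpha_n-\sin\theta\;c_{I'}/\beta_m\in G_S,
\]
and let $y\in Y(S,s)$ arise from $g$ by deleting the coordinates which precede $p$. We estimate $|y|$. Let $r\geq2$ be the exponent belonging to $p$. The coordinate of $g$ at $p$ is zero. A later vector $p_{n,m_1,j}$ of $\Pi_n$ has $m_1\leq m$ and an exponent $r_1<r$, and the coordinate of $g$ there has modulus at most
\[
\tau_{n,m_1,j}\Big(1+\frac{\beta_{m_1}}{\beta_m}\Big)\leq2\,\frac{\beta_n}{\beta_m}\,\eps_n^{-r_1}.
\]
Further, $|R_ng|\leq C(\beta_n/\beta_m)\eps_n^{-1}$ by \eqref{dual}, \eqref{ctail} and \eqref{atail}. Altogether $|y|\leq C\eps_n\tau$.

Let $c'=0$ if $n'\in I'$, and $c'=c_{I''}$ otherwise. By \eqref{ctail} and \eqref{dual}, $R_m(c_{I'}+c')/\beta_m=v_{n,m}+O(\eps_n)$. Put
\[
y'=(R_my-y)-\sin\theta\;R_mc'/\beta_m\in Y(S',s').
\]
Since $R_my=R_mg$, \eqref{atail} gives
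\begin{equation}\label{high}
h'=y+y'+O(\eps_n),\qquad|y|+|y'|\leq C\eps_n\tau.
\end{equation}

Now let $\Psi=(\Phi'\Phi\Phi\Phi')^t$ with $t=\lceil\eps_n\tau^2\rceil$. Lemma~\ref{powers}, applied to $\Phi'$ and $\Phi$, together with \eqref{low} and \eqref{high}, shows that
\begin{align*}
|\Psi h-h|&\leq|h|_\Psi\leq C\sqrt t/\tau\leq C\sqrt{\eps_n},\\
|\Psi y|&\leq C|y|/\sqrt t+|\Phi y|\leq C\sqrt{\eps_n},\\
|\Psi y'|&\leq|\Phi'y'|\leq C\eps_n.
\end{align*}
This proves \eqref{line}.

\emph{Step 2: rotating.} Keep $n$ and $m$ fixed, and write $h_i$ and $\Psi_i$ for the vector $h$ and the product $\Psi$ belonging to $i$. Neighbouring vectors $h_i$ make the angle $\pi/2^{n+1}$, so \eqref{line} implies $|\Psi_ih_{i\pm1}-h_i|\leq C4^{-n}$. Since products are contractions, errors at most add up under composition. Composing $2^n$ of the $\Psi_i$, we get a product which sends $h_0=v_{n,m}$ to within $C2^{-n}$ of $h_{N_n}=u_n$. The opposite order sends $u_n$ to within $C2^{-n}$ of $v_{n,m}$.

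We use the second kind of product for the pair $(n,n+1)$ and then the first kind for $(n+1,n+1)$. As $|v_{n,n+1}-v_{n+1,n+1}|\leq\eps_{n+1}$, we obtain a product $U_n$ with
\[
|U_nu_n-u_{n+1}|\leq C2^{-n}.
\]

\emph{Step 3: the orbit.} Choose $n_0\geq 2$ so that these errors, for $n\geq n_0$, have sum at most $1/4$. By Proposition~\ref{filter}(i), the weakly null vectors $u_n$ with $k\in A(u_n)$ approach $L_k$, and hence they approach $\tilde L_k$. So there are $n_0<n_1<n_2<\dots$ and indices $l_j\in[K]$, taking each value infinitely often, with $\dist(u_{n_j},\tilde L_{l_j})\leq2^{-j-2}$ for $j\geq1$.

Start at $u_{n_0}$ and apply $U_{n_0},U_{n_0+1},\dots$, inserting $P(\tilde L_{l_j})$ just before $U_{n_j}$. The resulting orbit is full and comes within $1/2$ of every $u_n$, $n\geq n_0$. These vectors are orthonormal, so the orbit does not converge in norm.
\end{proof}

\section{$K\geq3$ spaces $L_1,\dots,L_K$}\label{upper}

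It remains to decide which sums $a_I$ and $c_I$ are removed from which space. We begin with the case where a single sequence approaches all the spaces. The next theorem sharpens \cite[Corollary~3.5]{K}, under an assumption on one or two of the intersections.

\begin{theorem}\label{alltangent}
Let $K\geq3$, and let $\{w_n\}$ be a weakly null sequence of unit vectors which approaches each of the closed subspaces $L_1,\dots,L_K$.
\begin{enumerate}
\item[(i)] Suppose that $L_2\cap L_3$ is finite dimensional, or that it is orthogonal to all $w_n$. Then $L_1$ has a closed subspace $\tilde L_1$ of codimension at most three such that $\tilde L_1,L_2,\dots,L_K$ is divergent.
\item[(ii)] Suppose that $K\geq4$ and that $L_1\cap L_2$ and $L_3\cap L_4$ are finite dimensional. Then there are closed subspaces $\tilde L_k\subset L_k$, $k\leq4$, of codimension at most one such that $\tilde L_1,\dots,\tilde L_4,L_5,\dots,L_K$ is divergent.
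\end{enumerate}
\end{theorem}

\begin{proof}
Let all labels be $[K]$. Denote by $I_1$ and $I_2$ the sets of odd and of even natural numbers. The spaces $G_k$ not mentioned below are $\{0\}$.

For (i) take $G_1=\spn\{a_{I_1},a_{I_2},c_\NN\}$, and always $S=\{1,2,3\}$ and $S'=\{2,3\}$. Here $G_{S'}=\{0\}$, and (G4) holds with $I'=\NN$.

For (ii) take
\[
G_1=\R a_{I_1},\quad G_2=\R c_{I_1},\quad G_3=\R a_{I_2},\quad G_4=\R c_{I_2}.
\]
For odd $n$ let $S=\{1,2\}$ and $S'=\{3,4\}$, and for even $n$ interchange the two sets. Here (G4) holds because $n$ and $n'$ have different parity.

In both cases $\FF$ consists of the two sets used. The pattern is good and is admitted by the spaces, so Proposition~\ref{good} applies.
\end{proof}

\begin{corollary}\label{pair}
Let $X,Y\subset H$ be closed subspaces such that $X+Y$ is not closed. Then there is a closed subspace $Z$ of codimension at most three in $H$ such that $X,Y,Z$ is divergent.
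\end{corollary}

\begin{proof}
It is well known that $X+Y$ is closed if and only if $X^\perp+Y^\perp$ is. By \cite[Lemma~1.1]{K}, an orthonormal sequence in $(X\cap Y)^\perp$ approaches both $X$ and $Y$. Apply Theorem~\ref{alltangent}(i) to $H,X,Y$.
\end{proof}

We now come to the main result. Recall that $d_4=1$ and that $d_K=2$ otherwise.

\begin{theorem}\label{main}
Let $K\geq3$, and let $L_1,\dots,L_K$ be closed subspaces of a Hilbert space. The following statements are equivalent:
\begin{enumerate}
\item[(i)] there is a divergent family of closed subspaces $\tilde L_k\subset L_k$;
\item[(ii)] the Johnson condition holds;
\item[(iii)] there is a divergent family of closed subspaces $\tilde L_k\subset L_k$ such that $\tilde L_k$ has codimension at most $d_K$ in $L_k$ for every free $L_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is due to Kopeck\'a. It is \cite[Proposition~2.2]{K}, applied to the spaces $\tilde L_k$, if $K=3$, and \cite[Theorem~2.4]{K} if $K\geq4$. Since (iii)$\Rightarrow$(i) is trivial, we assume (ii) and prove (iii). Let $V$ be the family in the Johnson condition, with $V=\{[3]\}$ if $K=3$.

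\emph{Reduction to free spaces.} Let $B_1,B_2,\dots$ list each member of $V$ infinitely often. We choose inductively unit vectors $w_n$, and vectors $f_{n,k}\in L_k$ for $k\in B_n$. Let $F_n$ be the span of the vectors $f_{r,k}$ with $r<n$. The space $L_k\cap F_n^\perp$ has finite codimension in $L_k$, and $B_n$ is tangent. So we can find $w_n$ and $f_{n,k}\in L_k\cap F_n^\perp$ with $|f_{n,k}-w_n|<2^{-n}$ for $k\in B_n$. The spaces $L_k\cap F_n^\perp$ are infinite dimensional. After a small perturbation we may therefore assume that the vectors $f_{n,k}$, $k\in B_n$, are linearly independent.

Replace every $L_k$ which is not free by $\bigvee\{f_{n,k}:\,k\in B_n\}$, and keep the free spaces unchanged. Vectors $f_{n,k}$ with different $n$ are orthogonal. Hence any two of the replaced spaces intersect in $\{0\}$, and $\{w_n\}$ is weakly null. All spaces are now free, and the members of $V$ are still tangent. So we may assume that all $L_k$ were free from the start.

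\emph{The pattern.} If $K=4$, then $[4]$ is tangent and we apply Theorem~\ref{alltangent}(ii). Otherwise choose $A_0,A_1,\dots\in V$ so that $|A_{m-1}\cap A_m|\geq3$ for all $m\geq 1$ and each $k\in[K]$ lies in infinitely many $A_m$. Fix three-element sets $S_m\subset A_{m-1}\cap A_m$. Both $S_n$ and $S_{n+1}$ lie in $A_n$, so they share at least two elements. We can thus choose indices
\[
o_n\in S_n\cap S_{n+1}\qquad\text{with}\qquad o_{n+1}\neq o_n,\quad n\in\NN.
\]
Give $u_n$ the label $A_n$. Give the label $S_m$ to the basis vectors spanning $W_m$ and to all $p_{n,m,i}$. Put
\[
I_k=\{n\in\NN:\,o_n=k\},\qquad G_k=\spn\{a_{I_k},c_{I_k}\},
\]
and let $\FF$ consist of all subsets of $[K]$ with two or three elements.

The basis vectors in the supports of $a_n$ and $c_n$ have the labels $A_n$, $S_n$ and $S_{n+1}$, all of which contain $o_n$. So we have defined a pattern. The spaces admit it, because they are free and the labels are tangent.

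For $n\geq2$ and $m\in\{n,n+1\}$ take $S=S_m$ and $S'=S_m\setminus\{o_n\}$. Then (G1) holds since $S_m\subset A_n$, and (G2) holds since $o_n\notin S'$. Condition (G3) holds with $I=I'=I_{o_n}$. Finally $o_{n'}\in S'$, so (G4) holds with $I''=I_{o_{n'}}$. The pattern is good and $\dim G_k\leq2$. Proposition~\ref{good} completes the proof.
\end{proof}

For free spaces the Johnson condition thus describes stability under perturbations.

\begin{corollary}\label{stable}
Let $K\geq3$ and let $L_1,\dots,L_K$ be free. The following statements are equivalent:
\begin{enumerate}
\item[(i)] the Johnson condition fails;
\item[(ii)] no family $L'_1,\dots,L'_K$ with all $P(L'_k)-P(L_k)$ compact is divergent;
\item[(iii)] no family $L'_1,\dots,L'_K$ with all $P(L'_k)-P(L_k)$ of rank at most $d_K$ is divergent.
\end{enumerate}
\end{corollary}

\begin{proof}
Compact perturbations of the projections do not change the tangent sets. So (i)$\Rightarrow$(ii) follows from Theorem~\ref{main} applied to the spaces $L'_k$. The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is again Theorem~\ref{main}.
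\end{proof}

\section{Hyperplanes in three spaces}\label{lower}

In this section we show that, for certain triples, removing one dimension from each space never produces divergence. We prove a uniform statement: an orbit which loses little norm cannot move far. For a fixed number of lines, estimates of this type were studied in \cite{KKM}.

Here is the idea. At each step the orbit is close to two of the three hyperplanes, so it violates essentially one linear constraint. In suitable spherical coordinates, this keeps each coordinate near a set of at most seven points. Travelling between these points costs norm.

\begin{theorem}\label{rigid}
Let $L_1,L_2,L_3$ be closed subspaces of a real Hilbert space with $L_1\cap L_2\cap L_3=\{0\}$. Assume that for some $C_0$,
\begin{equation}\label{dom}
\dist(x,L_c)\leq C_0\big(\dist(x,L_a)+\dist(x,L_b)\big)
\end{equation}
whenever $x\in H$ and $\{a,b,c\}=\{1,2,3\}$. Then for every $\eps>0$ there is $\delta>0$ with the following property. Let $\tilde L_k\subset L_k$ be closed subspaces of codimension at most one, and let $z_0,\dots,z_N$ be a finite orbit of $\tilde L_1,\tilde L_2,\tilde L_3$ with $|z_0|\leq1$ and $|z_0|^2-|z_N|^2\leq\delta$. Then $|z_N-z_0|\leq\eps$.

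In particular, all orbits of $\tilde L_1,\tilde L_2,\tilde L_3$ converge in norm.
\end{theorem}

\begin{proof}
Put $\eta=\eps/10$ and assume $\delta\leq\min\{1,\eta^2\}$. In this proof $C$ may depend on $C_0$ and $\eta$. We may assume that $N\geq1$ and that consecutive indices $k_t$ are different. Write $\Delta_t=z_t-z_{t-1}$ and $\delta_t=|\Delta_t|$. Then $\delta_t^2=|z_{t-1}|^2-|z_t|^2$ and $\sum\delta_t^2\leq\delta$.

\emph{Step 1: spectral estimates.} Let $Q_k=1-P(\tilde L_k)$. Then
\[
Q_kx=x-P(L_k)x+\langle x,g_k\rangle g_k,
\]
where $g_k\in L_k$ is a unit vector or zero. The operator $D=(Q_1+Q_2+Q_3)/3$ is an injective positive contraction. For $i\geq0$ let $E_i$ be its spectral projection for $(2^{-i-1},2^{-i}]$. Put $F_i=E_0+\dots+E_i$ and $F_{-1}=0$. Then $F_i\to1$ strongly. We claim that
\begin{equation}\label{band}
\sum_i2^i|E_iw|^2\leq3|w|^2\qquad\text{if }w\perp\tilde L_k\text{ for some }k.
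\end{equation}
Indeed, let $\sigma$ be a partial sum of the series, and $x$ the corresponding partial sum of $\sum2^iE_iw$. Then $\langle Dx,x\rangle\leq\sigma$, and hence $\sigma=\langle w,Q_kx\rangle\leq|w|\sqrt{3\sigma}$. In particular,
\begin{equation}\label{speed}
\sum_i2^i|E_i\Delta_t|^2\leq3\delta_t^2.
\end{equation}

Let $t\geq2$, and let $c$ be the index different from $k_{t-1}$ and $k_t$. We have $|Q_kz_t|\leq\delta_t$ for $k\neq c$. By \eqref{dom}, $\dist(z_t,L_c)\leq2C_0\delta_t$. Therefore
\[
Dz_t=\xi_tg_c+w_1+w_2+w_3,\qquad\xi_t\in\R,\quad w_k\perp\tilde L_k,\quad|w_k|\leq C\delta_t.
\]
On the range of $E_i$ the operator $D$ has an inverse of norm at most $2^{i+1}$. With $\ell_{c,i}=D^{-1}E_ig_c$, we get from \eqref{band} that
\begin{equation}\label{position}
E_iz_t=\xi_t\ell_{c,i}+r_{t,i},\qquad\sum_i2^{-i}|r_{t,i}|^2\leq C\delta_t^2.
\end{equation}

\emph{Step 2: spherical coordinates.} If $|z_1|\leq3\eta$, then $|z_N-z_0|\leq7\eta$ and we are done. Otherwise let $i_0$ be the least index with $|F_{i_0}z_1|\geq3\eta$. Put
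\[
s_{t,i}=|F_iz_t|,\qquad\omega_{t,i}=E_iz_t/s_{t,i}.
\]
In Steps 2 and 3 we fix $n\leq N$ and assume that
\begin{equation}\label{boot}
s_{t,i_0}\geq\eta\qquad\text{for }1\leq t\leq n.
\end{equation}
Unless other limits are shown, $i$ now ranges over $i\geq i_0$. Note that $|\omega_{t,i}|\leq1$ and $\sum_i|\omega_{t,i}|^2\leq\eta^{-2}$.

Let $\Omega_i$ consist of $0$ and of those vectors
\[
\pm\ell_{c,i}/|\ell_{c,0}+\dots+\ell_{c,i}|,\qquad c=1,2,3,
\]
whose denominator is not zero. This set has at most seven points and does not depend on $t$. For $2\leq t\leq n$ put
\[
\rho_{t,i}=\dist(\omega_{t,i},\Omega_i),\qquad\lambda_{t,i}=|\omega_{t,i}-\omega_{t-1,i}|.
\]

To estimate $\rho_{t,i}$, let $x=F_iz_t$ and $x'=\xi_t\sum_{j=0}^i\ell_{c,j}$. By \eqref{position}, $|x-x'|\leq C2^{i/2}\delta_t$. If $|x-x'|\leq|x|/2$, then $|x'|\geq\eta/2$, the vector $E_ix'/|x'|$ lies in $\Omega_i$, and
\[
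\omega_{t,i}-\frac{E_ix'}{|x'|}=\frac{r_{t,i}}{|x'|}+\frac{|x'|-|x|}{|x'|}\,\omega_{t,i}.
\]
Otherwise $\rho_{t,i}\leq|\omega_{t,i}|\leq2|\omega_{t,i}|\,|x-x'|/\eta$. In both cases
\[
\rho_{t,i}\leq C\big(|r_{t,i}|+2^{i/2}\delta_t|\omega_{t,i}|\big).
\]
Thus
\begin{equation}\label{rho}
\sum_i2^{-i}\rho_{t,i}^2\leq C\delta_t^2,\qquad\sum_i\rho_{t,i}^2\leq\sum_i|\omega_{t,i}|^2\leq C.
\end{equation}

To estimate $\lambda_{t,i}$, we use $s_{t,i}^2=|z_t|^2-|(1-F_i)z_t|^2$ and \eqref{speed}. They give
\[
|s_{t,i}^2-s_{t-1,i}^2|\leq\delta_t^2+2|(1-F_i)\Delta_t|\leq\delta_t^2+C2^{-i/2}\delta_t.
\]
Since
\[
\omega_{t,i}-\omega_{t-1,i}=\frac{E_i\Delta_t+(s_{t-1,i}-s_{t,i})\,\omega_{t-1,i}}{s_{t,i}},
\]
it follows that
\begin{equation}\label{lambda}
\lambda_{t,i}\leq\sigma_{t,i}+C\delta_t^2|\omega_{t-1,i}|,\qquad\sum_i2^i\sigma_{t,i}^2\leq C\delta_t^2,
\end{equation}
where $\sigma_{t,i}=C(|E_i\Delta_t|+2^{-i/2}\delta_t|\omega_{t-1,i}|)$.

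By \eqref{rho}, \eqref{lambda} and the Cauchy--Schwarz inequality,
\[
\sum_i(\rho_{t,i}+\lambda_{t,i})\lambda_{t,i}\leq C\delta_t^2.
\]
We apply Lemma~\ref{path} to $\omega_{1,i},\dots,\omega_{n,i}$ and $\Omega_i$, and sum over $i$. The result is
\begin{equation}\label{angles}
\sum_i|\omega_{n,i}-\omega_{1,i}|^2\leq C\delta.
\end{equation}

\emph{Step 3: back to the orbit.} As $s_{t,j-1}^2=s_{t,j}^2(1-|\omega_{t,j}|^2)$, we have
\[
s_{t,i}^2=|z_t|^2\prod_{j>i}(1-|\omega_{t,j}|^2).
\]
All the factors lie in $[0,1]$. Hence, by \eqref{angles} and Cauchy--Schwarz,
\[
|s_{n,i}^2-s_{1,i}^2|\leq\delta+\sum_{j>i}\big||\omega_{n,j}|^2-|\omega_{1,j}|^2\big|\leq C\sqrt\delta.
\]
Together with $E_iz_t=s_{t,i}\omega_{t,i}$, \eqref{boot} and \eqref{angles}, this gives
\begin{equation}\label{close}
|s_{n,i}-s_{1,i}|\leq C\sqrt\delta,\qquad|(1-F_{i_0-1})(z_n-z_1)|\leq C\sqrt\delta.
\end{equation}

\emph{Step 4: conclusion.} Let $\delta$ be so small that the bounds in \eqref{close} are at most $\eta$. We show by induction that $s_{n,i_0}\geq2\eta$ for $1\leq n\leq N$. This is true for $n=1$. If it is true up to $n-1$, then $s_{n,i_0}\geq2\eta-\delta_n\geq\eta$. So \eqref{boot} holds, and \eqref{close} gives $s_{n,i_0}\geq2\eta$.

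Thus \eqref{close} holds for $n=N$. Write $F=F_{i_0-1}$. By the choice of $i_0$, $|Fz_1|<3\eta$. Since $|z_N|\leq|z_1|$, we get for small $\delta$
\[
|Fz_N|^2\leq|Fz_1|^2+|(1-F)z_1|^2-|(1-F)z_N|^2\leq9\eta^2+C\sqrt\delta\leq16\eta^2.
\]
Therefore
\[
|z_N-z_0|\leq\delta_1+|(1-F)(z_N-z_1)|+|Fz_1|+|Fz_N|\leq9\eta<\eps.
\]

The norms along an infinite orbit converge. By what we have proved, the orbit is a Cauchy sequence.
\end{proof}

\section{Examples}\label{examples}

We now show that neither the number $d_K$ nor the restriction to free spaces in Theorem~\ref{main} can be improved away. The first example extends the configuration of \cite[Example~5.3]{K}.

\begin{example}\label{sharp}
For every $K\geq3$ there are closed subspaces $L_1,\dots,L_K$ of $\ell_2$ such that
\begin{enumerate}
\item[(i)] $L_j\cap L_k=\{0\}$ for $j\neq k$, and the Johnson condition holds;
\item[(ii)] no family of closed subspaces $\tilde L_k\subset L_k$, all of codimension less than $d_K$, is divergent.
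\end{enumerate}
\end{example}

\begin{proof}
Let $\{e_j,f_j:\,j\in\NN\}$ be an orthonormal basis, and put
\begin{align*}
L_k&=\bigvee\{e_j+kf_j/j:\,j\in\NN\},&&k=1,2,3,\\
L_k&=\bigvee\{e_j+4f_j/j:\,j\equiv k \bmod (K-3)\},&&4\leq k\leq K.
\end{align*}
The pairwise intersections are trivial. Subsequences of $\{e_j\}$ show that $[3]$ and all the sets $\{1,2,3,k\}$ are tangent. This proves (i).

In the $j$-th plane, the lines belonging to $L_1,L_2,L_3$ have the normals $\nu_k=f_j-ke_j/j$. They satisfy $1\leq|\nu_k|\leq\sqrt{10}$ and $\nu_1-2\nu_2+\nu_3=0$. So \eqref{dom} holds in each plane with $C_0=2\sqrt{10}$, and hence in the whole space. For $K=3$, (ii) now follows from Theorem~\ref{rigid}.

If $K=4$, then $\tilde L_k=L_k$. All four projections leave each plane invariant. In a fixed plane they project onto four distinct lines, so the component of a full orbit in this plane tends to zero. By dominated convergence the orbit tends to zero in norm.

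Let $K\geq5$, and let $\{z_n\}$ be a full orbit of the spaces $\tilde L_k$ with $|z_0|\leq1$. There are arbitrarily large $r<s$ such that $k_r$ and $k_s$ are different and at least $4$, while $k_t\leq3$ for $r<t<s$. As $r\to\infty$, Theorem~\ref{rigid} gives $|z_{s-1}-z_r|\to0$, and also $|z_s-z_{s-1}|\to0$. But $L_4,\dots,L_K$ are mutually orthogonal, so $z_r\perp z_s$ and $|z_r|\leq|z_s-z_r|$. Hence $|z_n|\to0$.
\end{proof}

This family is not divergent, but by Theorem~\ref{main} it has a divergent perturbation of finite rank. So no criterion which is invariant under finite rank perturbations can decide whether a given family is itself divergent.

If all $L_k$ equal an infinite dimensional $H$, then an orbit of subspaces of finite codimension moves in a finite dimensional affine space, and it converges. The last example shows that finite codimension can be insufficient even if the spaces have no common nonzero vector.

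\begin{example}\label{planes}
There are closed subspaces $L_1,L_2,L_3$ of $\ell_2$ with $L_1\cap L_2\cap L_3=\{0\}$ which satisfy the Johnson condition, but no family of closed subspaces $\tilde L_k\subset L_k$ of finite codimension is divergent.
\end{example}

\begin{proof}
Write $\ell_2$ as an orthogonal sum of copies of $\R^3$. In the $j$-th copy let $L_1,L_2,L_3$ be the planes with normals $(1,0,0)$, $(0,1,0)$ and $(1,1,1/j)$. The three spaces intersect in $\{0\}$, and the copies of $(0,0,1)$ approach all of them.

The angles between any two of the normals are bounded away from $0$ and $\pi$. So each sum $L_a^\perp+L_b^\perp$ is closed, and hence so is $\tilde L_a^\perp+\tilde L_b^\perp$. Thus there is $q<1$ such that, while an orbit alternates between two of the spaces $\tilde L_k$, each step from the third on is at most $q$ times as long as the previous one.

We finish with the usual argument for quasi-periodic orbits, compare \cite{S}. Take a full orbit in which consecutive indices differ. Cut it into successive shortest pieces containing all three indices. Let $y_j$ be the endpoint of the $j$-th piece and $\lambda_j$ the sum of the lengths of its steps. Apart from its last step a piece alternates between two spaces. So $\lambda_j^2$ is at most a constant times the sum of the squares of its steps, and $\sum\lambda_j^2<\infty$.

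We have $\dist(y_j,\tilde L_k)\leq\lambda_j$ for all $k$, and every step is orthogonal to one of the spaces $\tilde L_k$. Therefore
\[
|\langle z_0-y_j,y_j\rangle|\leq\lambda_j(\lambda_1+\dots+\lambda_j)\leq\sqrt j\,\lambda_j\Big(\sum_i\lambda_i^2\Big)^{1/2}.
\]
The right-hand side has lower limit zero, and $y_j\to0$ weakly by \cite{AA}. Hence $\liminf|y_j|=0$, and the orbit converges to zero in norm.
\end{proof}

\section{Appendix}\label{appendix}

Here we prove the three elementary lemmas used above.

\begin{lemma}\label{powers}
Let $A_1,\dots,A_r$ be positive contractions, $r\leq3$, and let $T=A_1\cdots A_rA_r\cdots A_1$. Then for all $t\in\NN$ and $x\in H$,
\begin{enumerate}
\item[(i)] $|x|_{T^t}\leq C\sqrt t\,\max_j|x|_{A_j}$;
\item[(ii)] $|T^tx|\leq C|x|/\sqrt t+|A_jx|$ for each $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0=x$, $x_j=A_jx_{j-1}$ and $\mu_j=|x_{j-1}|_{A_j}$. We have $|x|_T^2=|x|^2-|x_r|^2$ and $1-A_j\leq1-A_j^2\leq2(1-A_j)$. Hence $\sum\mu_j^2\leq|x|_T^2\leq2\sum\mu_j^2$. Moreover,
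\[
\big|\mu_j-|x|_{A_j}\big|\leq|x-x_{j-1}|\leq\mu_1+\dots+\mu_{j-1}.
\]
So $|x|_T$ and $\max_j|x|_{A_j}$ are comparable, with absolute constants.

Statement (i) now follows from $1-\lambda^t\leq t(1-\lambda)$ on $[0,1]$. Since $\lambda^{2t}(1-\lambda)\leq1/t$ on $[0,1]$, we also have
\[
|(1-A_j)T^tx|\leq|T^tx|_{A_j}\leq C|T^tx|_T\leq C|x|/\sqrt t.
\]
Taking adjoints gives $\|T^t(1-A_j)\|\leq C/\sqrt t$, and (ii) follows.
\end{proof}

\begin{lemma}\label{distance}
Let $L$ be a closed subspace, and $G$ a finite dimensional subspace with $\dist(g,L)\leq|g|/2$ for all $g\in G$. Then
\[
\dist(x,L\cap G^\perp)\leq2\dist(x,L)\qquad\text{for all }x\perp G.
\]
\end{lemma}

\begin{proof}
Let $P=P(L)$. The space $L$ is the orthogonal sum of $L\cap G^\perp$ and $PG$. For $g\in G$ we have $|g-Pg|\leq|Pg|$, and so
\[
|\langle x,Pg\rangle|=|\langle x-Px,g-Pg\rangle|\leq\dist(x,L)\,|Pg|.
\]
Thus the component of $x$ in $PG$ has norm at most $\dist(x,L)$.
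\end{proof}

\begin{lemma}\label{path}
Let $\Omega\subset H$ be a nonempty set of at most seven points. Let $\omega_1,\dots,\omega_n\in H$ and $\lambda_t=|\omega_t-\omega_{t-1}|$. Then
\[
|\omega_n-\omega_1|^2\leq56\sum_{t=2}^n\big(\dist(\omega_t,\Omega)+\lambda_t\big)\lambda_t.
\]
\end{lemma}

\begin{proof}
Assume $\Lambda=|\omega_n-\omega_1|>0$. The sum dominates the integral of $\dist(\cdot,\Omega)$ along the polygon $\omega_1,\dots,\omega_n$ with respect to arc length. Projecting both the polygon and $\Omega$ onto the line through $\omega_1$ and $\omega_n$ does not increase this integral. The projected polygon covers a segment of length $\Lambda$. At least half of this segment is at distance at least $\Lambda/28$ from the projection of $\Omega$. So the integral is at least $\Lambda^2/56$.
\end{proof}

\end{document}
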